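\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{Degree-Four Spanning Trees within a Factor $\sqrt2$\\ in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A minimum spanning tree of points in $\R^d$ can have very large degrees when
$d$ is large. We determine the worst-case cost of reducing all degrees to four.
Every finite set of points in a Euclidean space has a spanning tree of degree at
most four that weighs at most $\sqrt2$ times a minimum spanning tree. No smaller
factor holds in all dimensions, for degree four or for any other fixed degree.
The best earlier factor was $1.514$. Since degree three is known to require more
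than $\sqrt2$, four is the least degree for which the result holds.

We also determine the order of the dependence on the dimension: for each fixed
$K\ge4$, the worst-case ratio for degree $K$ in $\R^d$ is $\sqrt2-\Theta(1/d)$.
\end{abstract}

\section{Introduction}

How much heavier than a minimum spanning tree (MST) must a spanning tree be if no
vertex may have more than $K$ neighbors? Let $\tau_K^d$ be the supremum, over
finite subsets of $\R^d$, of the ratio between the weight of a lightest such tree
and the weight of an MST. Edge weights are Euclidean lengths. Let
$\tau_K^\infty=\sup_d\tau_K^d$.

The triangle inequality gives $\tau_K^\infty\le2$ for $K\ge2$. Khuller,
Raghavachari and Young~\cite{KRY} were the first to improve on this. They proved
$\tau_3^2\le1.5$ and $\tau_4^2\le1.25$ in the plane, and $\tau_3^\infty\le5/3$ in
general. The last bound has since been lowered to $1.514$~\cite{HIK}. To our
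knowledge, the literature has no better dimension-free bound for any larger
degree, and no exact value of $\tau_K^\infty$ for any $K\ge3$.

\subsection{Our Contributions}

We prove that $\tau_K^\infty=\sqrt2$ for every $K\ge4$. The range of $K$ cannot be
extended, because $\tau_3^\infty\ge1.447$~\cite{Zb}. The proof converts any
spanning tree $T$ into a random spanning tree of degree at most four, whose
expected weight is at most $\sqrt2$ times that of $T$. We then show that, for
fixed $K\ge4$, the difference $\sqrt2-\tau_K^d$ has order exactly $1/d$.

\subsection{Significance of Our Results}

The earlier dimension-free bounds all use the scheme of~\cite{KRY}. The MST is
rooted, and the star joining each vertex to its children is replaced by a tree of
small degree. A vertex belongs to two stars, once as the center and once as a
child, and its allowed degree is divided between the two roles in a fixed way.

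For degree four, no fixed division achieves $\sqrt2$ on all stars
(Proposition~\ref{barrier}). We divide the degree at random: a vertex gets three
edges as a child and one as a center with probability $2/7$, and two in each role
otherwise. The occasional third edge lets the near children of a vertex serve as
attachment points for its far children.

\subsection{Related Work}

In the plane, finding a lightest tree is NP-hard for $K=3$~\cite{PV} and for
$K=4$~\cite{FH}. It is known that $\tau_5^2=1$~\cite{MS} and
$\tau_2^2=2$~\cite{FKKRY}. Chan~\cite{Ch} proved $\tau_3^2<1.402$ and
$\tau_4^2<1.143$, and Jothi and Raghavachari~\cite{JR} proved
$\tau_4^2\le(2+\sqrt2)/3$.

The bound on $\tau_3^\infty$ was lowered to $1.633$ by Chan~\cite{Ch}, to $1.559$
by Zbarsky~\cite{Zb}, and to $1.514$ by Han, Ismailescu and Kim~\cite{HIK}. The
last two papers split the children of a vertex into blocks according to distance,
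and estimate each block with a weighted Cauchy--Schwarz inequality of
Young~\cite{Yo}. We use both ideas. Moving a vertex to a new parent that has
degree to spare is the adoption step of Fekete et al.~\cite{FKKRY}, who also pass
fractional amounts of degree along a tree. Our lower bound is the cross-polytope
example, given for $K=3$ in~\cite{HIK}.

\section{Preliminaries}

We write $|a|$ for the Euclidean norm, $w(T)$ for the weight of a tree $T$, and
$[u_1,\dots,u_j]$ for the path through $u_1,\dots,u_j$ in that order. A
\emph{star} consists of a center $v$ and children $a_1,\dots,a_m$ different from
$v$. When discussing one star we put $v$ at the origin, and write $r_i=|a_i|$ and
$S=\sum_i r_i$, with $r_1\ge\dots\ge r_m>0$.

A random spanning tree of $\{v,a_1,\dots,a_m\}$ is \emph{admissible} if, for all $i$,
\[
\deg v\le2,\qquad \deg a_i\le3,\qquad
\Pr[\deg v=2]\le\tfrac57,\qquad \Pr[\deg a_i=3]\le\tfrac27 .
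\]
By enlarging these events with auxiliary coins, we can equip an admissible tree
with random \emph{capacities} $b(v)\in\{1,2\}$ and $c(a_i)\in\{2,3\}$ that bound
the degrees and satisfy
\begin{equation}\label{cap}
\Pr[b(v)=1]=\Pr[c(a_i)=3]=\tfrac27 .
\end{equation}
An unused unit of capacity is a \emph{port}, located at its vertex. As the tree
has $m$ edges, the number of ports is
\begin{equation}\label{ports}
b(v)+\sum_i c(a_i)-2m=b(v)+\#\{i:c(a_i)=3\}.
\end{equation}

Our goal is to prove, for all $K\ge4$ and $d\ge1$, that
\begin{equation}\label{main}
\sqrt2-\frac{(\sqrt2-1)K}{2d}\ \le\ \tau_K^d\ \le\ \sqrt2-\frac{10^{-7}}{d}.
\end{equation}

\section{Points in arbitrary dimension}

\subsection{An upper bound on the weight of a random forest}

Fix points $a_1,\dots,a_k$ with $k\ge2$. Put $N=k-1$, and let
$\delta_1,\dots,\delta_k$ be positive numbers with sum $N$. For $u$ uniform in
$[0,1)$ define
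\[
\xi_i=\lfloor u+\delta_1+\dots+\delta_i\rfloor
     -\lfloor u+\delta_1+\dots+\delta_{i-1}\rfloor .
\]
Then $\xi_i\in\{\lfloor\delta_i\rfloor,\lceil\delta_i\rceil\}$,
$\E\xi_i=\delta_i$ and $\sum_i\xi_i=N$.

\begin{lemma}\label{forest}
For each integer $0\le J\le N$ there is a random rooted forest on
$a_1,\dots,a_k$, with roots $f_0,\dots,f_J$, in which $a_i$ has at most $\xi_i$
children, and
\begin{gather*}
\Pr[a_ia_j\text{ is an edge}]=\Bigl(1-\frac JN\Bigr)\frac{\delta_i+\delta_j}{N},\\
\Pr[f_0=a_i]=\frac{\delta_i}{N},\qquad
\Pr[f_s=a_i]=\frac{N-\delta_i}{N^2}\quad(1\le s\le J).
\end{gather*}
\end{lemma}

\begin{proof}
Add a dummy vertex $a_0$ with $\xi_0=0$. Given the $\xi_i$, choose uniformly a tree
on $a_0,\dots,a_k$ with degrees $1+\xi_i$. By the Pr\"ufer correspondence there are
$N!/\prod_i\xi_i!$ such trees~\cite{Mo}. If $\xi_i+\xi_j\ge1$, contracting $a_ia_j$
shows that the number containing this edge is
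\[
\frac{(N-1)!}{(\xi_i+\xi_j-1)!\,\prod_{l\ne i,j}\xi_l!}\binom{\xi_i+\xi_j}{\xi_i}.
\]
If $\xi_i+\xi_j=0$, none contains it. So the edge has conditional probability
$(\xi_i+\xi_j)/N$.

Root the tree at $a_0$, let $f_0$ be its only neighbor, and delete $a_0$. Choose
distinct $f_1,\dots,f_J$ uniformly among the other $N$ vertices, and cut each from
its parent. Every remaining edge survives these cuts with probability $1-J/N$.
For $s\ge1$, $\Pr[f_s=a_i]=(1-\delta_i/N)/N$.
\end{proof}

Now let $J\le N$ and points $p_0,\dots,p_J$ be random, with $|p_s|\le z$ for a
fixed $z$. Given these, draw the forest with fresh randomness and join each $f_s$
to $p_s$. Let $L$ be the expected weight of the forest together with the joining
edges. Put
\[
\varphi=\E J,\quad W=1+\varphi,\quad t=\frac\varphi N,\quad
Q=\sum_i\frac1{\delta_i}-\frac{k^2}{N},\quad G=\sum_i\delta_i|a_i|^2 .
\]
By the Cauchy--Schwarz inequality, $Q\ge0$.

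\begin{lemma}\label{weight}
For every $y>0$, with $x=yW$,
\[
\sqrt2\,L\le G+xz^2+\Bigl(1+\frac xN\Bigr)
\Bigl[(1-t)^2k+\frac W{2y}+\frac Q2\Bigl((1-t)^2+\frac ty\Bigr)\Bigr].
\]
\end{lemma}

\begin{proof}
Let $\gamma=|\sum_i\delta_ia_i|/N$, $U=G-N\gamma^2$ and $V=G/N+2\gamma z+z^2$.
Expanding the squares gives, for $|p|\le z$,
\begin{align*}
\sum_{i<j}\delta_i\delta_j|a_i-a_j|^2&=NU, &
\sum_{i<j}\frac{(\delta_i+\delta_j)^2}{\delta_i\delta_j}&=N(2k+Q),\\
\sum_i\frac{\delta_i}{N}|a_i-p|^2&\le V, &
\sum_i\Bigl(\frac{N-\delta_i}{N^2}\Bigr)^2\frac N{\delta_i}&=1+\frac QN .
\end{align*}
Apply Cauchy--Schwarz to the forest edges, to the edge at $f_0$, and to the edges
at the other roots. With Lemma~\ref{forest} this yields
\[
L\le(1-t)\sqrt{(2k+Q)U}+\Bigl(1+\varphi\sqrt{1+Q/N}\Bigr)\sqrt V .
\]
Since $(1+\varphi\sqrt{1+Q/N})^2\le W(W+tQ)$, one more application gives
\[
L^2\le\Bigl[(1-t)^2(2k+Q)+\frac{W+tQ}{y}\Bigr](U+xV).
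\]
From $2x\gamma z-N\gamma^2\le x^2z^2/N$ we get $U+xV\le(1+x/N)(G+xz^2)$. The lemma
follows from $\sqrt{2AB}\le A/2+B$ with $B=G+xz^2$.
\end{proof}

\subsection{Spanning trees of degree four}

\noindent{\bf High Level Description:}
We root the given tree $T$ and replace each star by an admissible tree, from the
root downwards. A vertex that receives capacity three as a child gets capacity one
as a center. Within a star, the tree is built outwards from the center. At most
four nearest children are placed on paths. The rest are added in blocks, and each
block is a random forest attached to the ports left so far.

\begin{figure}[ht]
\begin{tabbing}
99\=\quad\=\kill
{\sc Random-Tree-4}$(T)$\\
1\>Root $T$ at a vertex $r$. Set $b(r)=1$ with probability $2/7$, else $b(r)=2$.\\
2\>{\bf For} each vertex $v$, in preorder:\\
3\>\>Draw an admissible tree $T_v$ for the star of $v$, with its capacities,\\
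 \>\>conditioned on the value $b(v)$.\\
4\>\>Set $b(a)=4-c(a)$ for each child $a$ of $v$.\\
5\>Return the union $T_4$ of the trees $T_v$.
\end{tabbing}
\caption{The randomized construction.}\label{alg}
\end{figure}

\begin{lemma}\label{glue}
The graph $T_4$ of Fig.~\ref{alg} is a spanning tree of degree at most four, and
each $T_v$ has its unconditioned distribution.
\end{lemma}

\begin{proof}
Replacing a star of a tree by another tree on the same vertices preserves a
spanning tree. A vertex $a\ne r$ has degree at most $c(a)+b(a)=4$, and $r$ has
degree at most two. If $\Pr[b(v)=1]=2/7$, then by (\ref{cap}) the tree $T_v$ and
its capacities have their unconditioned distribution. Hence $\Pr[b(a)=1]=2/7$ for
each child $a$, and induction from the root finishes the proof.
\end{proof}

Let $\varepsilon_1=\varepsilon_2=\sqrt2-1$, $\varepsilon_3=0.3$,
$\varepsilon_4=0.14$, and let $\varepsilon_m=0$ for all other $m$.

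\begin{lemma}\label{star}
Every star with $m$ children has an admissible tree of expected weight at most
$\sqrt2\,S-\varepsilon_mr_1$.
\end{lemma}

Each edge of $T$ lies in exactly one star, so the two lemmas give the following.

\begin{theorem}\label{thm1}
For every spanning tree $T$ of a finite set in a Euclidean space, there is a
spanning tree $T_4$ of degree at most four with $w(T_4)\le\sqrt2\,w(T)$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{star}]
We use induction on $m$. The cases $m=0,1$ are immediate.

\medskip\noindent{\em Case 1: $m=2$.}
Keep the star with probability $5/7$, and otherwise use $[v,a_2,a_1]$. The expected
weight is at most $r_1+\frac97r_2\le\sqrt2\,S-\varepsilon_2r_1$.

\medskip\noindent{\em Case 2: $m=3$ or $m=4$.}
Choose $i\in\{1,2,3\}$ uniformly, and let $j<l$ be the other two indices. With
probability $5/7$ use the two paths $[v,a_4,a_i]$ and $[v,a_l,a_j]$. Otherwise use
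$[v,a_4,a_l,a_i,a_j]$. If $m=3$, omit $a_4$. This tree is admissible.

Fix the directions of the $a_i$. The expected weight is then a convex, positively
homogeneous function of $(r_1,\dots,r_m)$. Let $w_s$ be its value when the first
$s$ radii are $1$ and the rest are $0$. With $r_{m+1}=0$, the expected weight is at
most $\sum_s(r_s-r_{s+1})w_s$. So it suffices to show
$w_s\le\sqrt2\,s-\varepsilon_m$ for $1\le s\le m$.

Inspection of the six trees gives
\[
w_1=\tfrac57+\tfrac27\cdot\tfrac43<\sqrt2-0.3,\qquad
w_2\le\tfrac57\cdot\tfrac73+\tfrac27\cdot3<2\sqrt2-0.3 .
\]
The expected degree of $v$ is $12/7$. Each pair among $a_1,a_2,a_3$ is an edge with
probability $9/21$. If $m=4$, then $a_4$ is joined to $a_1,a_2,a_3$ with
probabilities $5/21$, $7/21$, $9/21$. The squared distances among $s$ unit vectors
sum to at most $s^2$, so by Cauchy--Schwarz
\[
w_3\le\tfrac{12}7+\tfrac{3\sqrt{243}}{21}<3\sqrt2-0.3,\qquad
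w_4\le\tfrac{12}7+\tfrac{4\sqrt{398}}{21}<4\sqrt2-0.14 .
\]

\medskip\noindent{\em Case 3: $m\ge5$.}
We split off a block of far children and attach it to a tree on the others.

\smallskip\noindent{\em Step 1: choosing the block.}
For $h>0$ let
\[
F(h)=\sum_{i:\,r_i>5h/8}\bigl(1-\min\{9/7,\ h/r_i\}\bigr).
\]
This function tends to $m$ as $h\to0$ and vanishes for large $h$. It is
right-continuous, and its only jumps are upward, when a term $-2/7$ leaves the
sum. Hence $F(h)=1$ at $h=\inf\{h':F(h')\le1\}$. We call this $h$ the \emph{scale},
and rescale so that $h=1$.

The \emph{block} consists of the children $a_1,\dots,a_k$ with $r_i>5/8$. For these
put $\delta_i=\min\{9/7,1/r_i\}$, and let $S_B=r_1+\dots+r_k$. The equation
$F(1)=1$ says that $\sum_i\delta_i=k-1=N$. In particular $k\ge2$. The other
$\ell=m-k$ children are \emph{inner}. Let $z\le5/8$ be their largest radius, with
$z=0$ if $\ell=0$.

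\smallskip\noindent{\em Step 2: attaching the block.}
By induction, $v$ and the inner children have an admissible tree of expected
weight at most $\sqrt2(S-S_B)-\varepsilon_\ell z$. Draw it, with capacities. Fix in
advance $\ell'=\min\{\ell,5\}$ inner children, and let $Y$ be $b(v)-1$ plus the
number of these that have capacity three. By (\ref{ports}) there are at least
$Y+1$ ports. Also
\[
\E Y=\varphi_\ell:=\frac{5+2\ell'}7,\qquad 0\le Y\le\ell'+1\le3\varphi_\ell .
\]
Put $\varphi=\min\{\varphi_\ell,N/3\}$. Round $Y\varphi/\varphi_\ell$ up or down at
random, preserving its mean, to obtain an integer $J$. Then $\E J=\varphi$ and
$J\le\min\{Y,N\}$. Take $J+1$ distinct ports, at points $p_0,\dots,p_J$, and attach
the forest of Lemma~\ref{forest} to them.

The result is a spanning tree that respects the capacities already drawn. A block
vertex has degree at most $1+\xi_i\le3$, and $\Pr[\xi_i=2]\le2/7$ because
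$\delta_i\le9/7$. So the tree is admissible.

Let $q_i=(1-\delta_i)^2/\delta_i=1/\delta_i-2+\delta_i$. Then $Q=\sum_iq_i-1/N$.
Define
\[
P=\sum_{i:\,\delta_i<1}q_i-\frac1N .
\]
We will prove that $P\ge0$ and that the expected added weight $L$ satisfies
\begin{equation}\label{block}
L\le\sqrt2\,S_B+\varepsilon_\ell z-10^{-3}(1+P).
\end{equation}
This completes the induction. The last term is needed only in \S\ref{fixed}.

\smallskip\noindent{\em Step 3: accounting for unequal radii.}
If $\delta_i=1/r_i$, then $2r_i-\delta_ir_i^2=2-\delta_i+q_i$. Otherwise
$\delta_i=9/7$ and $0<1-\delta_ir_i<11/56$. Since $(11/56)^2<\frac12(2/7)^2$, in
this case
\[
2r_i-\delta_ir_i^2=\frac{1-(1-\delta_ir_i)^2}{\delta_i}\ge2-\delta_i+\frac{q_i}2 .
\]
Every $i$ with $\delta_i<1$ is of the first kind, and $2k-N+1/N=k^2/N$. Summing gives
\begin{equation}\label{energy}
2S_B-G\ge\frac{k^2}N+\frac{Q+P}2 .
\end{equation}

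Let $\Gamma=\sum_{\delta_i>1}(\delta_i-1)$, so that
$\sum_{\delta_i<1}(1-\delta_i)=1+\Gamma$. Cauchy--Schwarz gives
$(1+\Gamma)^2\le N(P+1/N)$, whence $P\ge2\Gamma/N\ge0$. Also
$Q-P=\sum_{\delta_i>1}q_i\le2\Gamma/9$. Therefore $Q\le(1+N/9)P$.

Take $y=0.68$ and $x=yW$. We claim that $xQ/N\le0.91P$. If $N=1$, then $\Gamma=0$,
$Q=P$ and $x\le0.68\cdot\frac43<0.91$. If $N\ge2$, then $W/N\le5/6$ and $W\le22/7$,
so
\[
\frac xN\Bigl(1+\frac N9\Bigr)\le0.68\Bigl(\frac56+\frac{22}{63}\Bigr)<0.91 .
\]
Since $t=\varphi/N\le1/3$, we also have $(1-t)^2+t/y\le1$. Lemma~\ref{weight} and
(\ref{energy}) now give
\[
\sqrt2\,L-2S_B\le M+\tfrac12(xQ/N-P)\le M-0.045P,
\]
where
\[
M=\Bigl(1+\frac xN\Bigr)\Bigl((1-t)^2k+\frac W{2y}\Bigr)+xz^2-\frac{k^2}N .
\]
Thus (\ref{block}) will follow from
\begin{equation}\label{M}
M\le\sqrt2\,\varepsilon_\ell z-0.002 .
\end{equation}

\smallskip\noindent{\em Step 4: proof of (\ref{M}).}
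Suppose first that $\varphi=N/3$. Then $N\le6$, $t=1/3$ and $W=1+N/3$. Substituting
$z\le5/8$ gives the following bounds, each of which implies (\ref{M}).
\[
\begin{array}{c|cccccc}
N&1&2&3&4&5&6\\\hline
M\le&-0.08&-0.04&-0.08&-0.13&-0.18&-0.24
\end{array}
\]

Otherwise $\varphi=\varphi_\ell\in[5/7,15/7]$ and $W=(12+2\ell')/7$. Put
\[
M_\infty=1-W\Bigl(2-y-\frac1{2y}-yz^2\Bigr).
\]
Expanding, with $k=N+1$, gives
\[
N(M-M_\infty)=\Bigl(x+\frac{W^2}2-1-2\varphi\Bigr)
+\frac kN\,\varphi\bigl(\varphi-(2-t)x\bigr).
\]
We have $(2-t)x\ge\frac53\cdot0.68\,W\ge1+\varphi$, so the last term is at most
$-\varphi$. The right side is therefore at most $0.18-1.32\varphi+\varphi^2/2$,
which is negative on $[5/7,15/7]$. Hence
\[
M\le M_\infty\le1-W(0.5847-0.68z^2).
\]
This bound is convex in $z$, so we need only compare it with the right side of
(\ref{M}) at $z=0$ and, when $\ell\ge1$, at $z=5/8$. At $z=0$ it is at most
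$1-\frac{12}7\cdot0.5847<-0.002$. At $z=5/8$ it is at most $1-0.319W$, and
\[
\begin{array}{c|ccccc}
\ell&1&2&3&4&\ge5\\\hline
1-0.319W\le&0.362&0.271&0.180&0.089&-0.002\\
\frac58\sqrt2\,\varepsilon_\ell\ge&0.366&0.366&0.265&0.123&0
\end{array}
\]
This proves (\ref{M}), and with it the lemma.
\end{proof}

\noindent{\bf Remark.}
With exact real arithmetic the construction runs in polynomial time. The function
$F$ is piecewise linear with at most $2m$ breakpoints. The value $b(v)$ can be the
first random choice made in a star, so the conditioning in Fig.~\ref{alg} is easy
to carry out. The capacity of a block vertex is three if $\xi_i=2$, and is
otherwise set by a coin whose bias is determined by $\delta_i$ and (\ref{cap}).

\subsection{Fixed divisions of the degree}

If the center always has degree one, two opposite children at unit distance force
weight $1.5\,S$. If the center may have degree three and the children only degree
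one, a star with four children has no replacement. The remaining division, two and
two, replaces each star by a path, as in the planar degree-four algorithm
of~\cite{KRY}. It too fails.

\begin{proposition}\label{barrier}
There is a star for which every path through the center and all the children
weighs more than $1.42\,S$.
\end{proposition}

\begin{proof}
For $j=0,\dots,j_0$ take the $17$ vertices of a regular simplex of circumradius
$(3/5)^j$ centered at $v=0$. Place these simplices in mutually orthogonal
subspaces. Let $\alpha=\sqrt{17/32}$. Any two distinct points, including $v$,
satisfy $|a-a'|\ge\alpha(|a|+|a'|)$. This is an equality within a simplex.
Otherwise it follows from $1+s^2\ge\alpha^2(1+s)^2$ for $0\le s\le3/5$. All but two
vertices of a path have degree two, so its weight is at least $\alpha(2S-2)$. As
$j_0\to\infty$, $S$ tends to $42.5$ and $\alpha(2S-2)/S$ tends to $1.423\ldots$
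\end{proof}

\section{Points in a fixed dimension}\label{fixed}

In $\R^d$ we can save a fraction of order $1/d$. The last term of (\ref{block})
already provides this saving, unless the block has many more than $d$ points and
their radii are nearly equal. In that case many pairs of its points form acute
angles at the center, by the following standard bound in the style of
Rankin~\cite{Ra}.

\begin{lemma}\label{acute}
Among any $4d$ unit vectors in $\R^d$, two have inner product greater than $1/(2d)$.
\end{lemma}

\begin{proof}
Let $n=4d$ and $\alpha=1/(2d)$, and let $(g_{ij})$ be the Gram matrix. It is
positive semidefinite, with trace $n$ and rank at most $d$. So
$\sum_{i\ne j}g_{ij}\ge-n$ and $\sum_{i\ne j}g_{ij}^2\ge n^2/d-n$. Hence
\[
\sum_{i\ne j}(g_{ij}+1)(g_{ij}-\alpha)\ge
\frac{n^2}d-n-(1-\alpha)n-\alpha n(n-1)=2\alpha n>0,
\]
and some $g_{ij}$ with $i\ne j$ exceeds $\alpha$.
\end{proof}

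\begin{lemma}\label{stard}
Every star in $\R^d$ has an admissible tree of expected weight at most
$(\sqrt2-10^{-7}/d)\,S$.
\end{lemma}

\begin{proof}
For $m\le4$ this follows from Lemma~\ref{star}. Otherwise the induction in that
lemma divides the children into blocks and at most four leftover points. Each
block has its own scale $h$, size $k$ and parameter $P$. By (\ref{block}), the
expected weight is at most
\begin{equation}\label{slack}
\sqrt2\,S-10^{-3}\sum_{\rm blocks}h(1+P).
\end{equation}

The radii in a block sum to at most
\[
h\sum_i\frac1{\delta_i}=h\Bigl(k+1+\sum_iq_i\Bigr)\le h\Bigl(k+2+P+\frac{4k}{63}\Bigr).
\]
The leftover radii sum to at most $2.5h$, where $h$ is the scale of the innermost
block. Give each block the \emph{mass} $h(3k+1+P)$. Since $k\ge2$, the total mass
is at least $S$.

Call a block \emph{round} if $1+P\le10^{-3}k/d$. A block that is not round has
mass at most $3001\,d\,h(1+P)$. If these blocks have total mass at least $S/2$,
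then (\ref{slack}) proves the lemma. So assume that the round blocks have total
mass at least $S/2$.

Consider a round block, scaled so that $h=1$. It has $k\ge1000d$ points and mass
at most $4k$. By Cauchy--Schwarz,
\[
\sum_i|1-\delta_i|\le2\sum_{\delta_i<1}(1-\delta_i)\le2\sqrt{k(1+P)}
\le2k\sqrt{10^{-3}/d}.
\]
Thus at least $k/2$ of its points have $|1-\delta_i|\le0.127/\sqrt d$. For these
$r_i=1/\delta_i\ge0.887$, and any two of their radii differ by at most
$0.26/\sqrt d$. Repeated use of Lemma~\ref{acute} finds among them at least
$(k/2-4d)/2\ge k/5$ disjoint pairs whose directions have inner product greater
than $1/(2d)$.

Replace each such pair $a,a'$, with radii $r,r'$, by the single point
\[
a^*=\frac{a+a'}2+\frac{|a-a'|}2\,e,
\]
where $e$ is a unit vector along a new coordinate axis, a different one for each
pair. Put $\sigma=\sqrt{r^2+r'^2}$. Then $\sqrt2\,|a^*|=\sigma$, and
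\[
|a-a'|\le\sigma-\frac{rr'}{2d\sigma}\le\sigma-\frac{0.31}d,\qquad
2\sigma-\sqrt2(r+r')\le\frac{(r-r')^2}{\sqrt2(r+r')}\le\frac{0.03}d .
\]
Consequently
\[
|a-a'|+\sqrt2\,|a^*|\le\sqrt2(r+r')-\frac1{4d}.
\]
The pairs in a round block therefore save at least $1/(80d)$ times its mass.

Make these replacements in all round blocks, and apply Lemma~\ref{star} to the new
star. Then restore each pair as follows. Join $a$ to $a'$, and divide the edges at
$a^*$ into two groups of at most two edges each. Let an independent fair coin
decide which group goes to $a$ and which to $a'$. A restored point can have degree
three only if $a^*$ did, provided two edges are always divided one and one. So the
tree is admissible.

By the choice of the new coordinates, the expected squared length of each edge
after restoration equals its squared length before. Its expected length thus does
not increase. The total expected weight, including the edges $aa'$, is at most
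$\sqrt2\,S-S/(160d)$.
\end{proof}

\begin{theorem}\label{thm2}
The bounds (\ref{main}) hold for all $K\ge4$ and $d\ge1$. In particular,
$\tau_K^\infty=\sqrt2$ for every $K\ge4$.
\end{theorem}

\begin{proof}
For the upper bound, run the construction of Fig.~\ref{alg} on an MST, using the
trees of Lemma~\ref{stard}. For the lower bound, take the origin and the $2d$
points $\pm e_1,\dots,\pm e_d$. The MST weighs $2d$. In a spanning tree of degree at
most $K$, at most $K$ of the $2d$ edges have length one, and the others have length
at least $\sqrt2$.
\end{proof}

\section{Conclusions}

The dimension-free ratio equals $\sqrt2$ exactly when $K\ge4$, and for fixed $K$ it
is approached at rate $1/d$. We have not tried to optimize the constant $10^{-7}$.
Does $d(\sqrt2-\tau_4^d)$ converge, and to what?

The only degree for which $\tau_K^\infty$ remains unknown is three, and this paper
does not improve the bounds for it. Our random division has no direct analogue
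there: a center needs one edge, which leaves no room for a third edge as a child.
Is Zbarsky's lower bound $1.4473\ldots$ the true value of $\tau_3^\infty$?

\end{document}
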